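\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{innerrep}{Proposition}
\newenvironment{prprep}[1]{\renewcommand\theinnerrep{#1}\innerrep}{\endinnerrep}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Com}{\mathcal C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sym}{\mathfrak S}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
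\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title{On asymmetric locally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belolipetsky and Lubotzky realised every finite group as the isometry group of a hyperbolic $n$-manifold and asked what happens for other symmetric spaces. We show that for every irreducible symmetric space $X$ of non-compact type, every commensurability class of finite volume quotients of $X$ contains manifolds with no non-trivial isometry. Each class also realises all finite abelian groups, and it realises any given finite group once $\dim X$ is large enough.
\end{abstract}

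\maketitle

\section{Introduction}

Let $X$ be an irreducible symmetric space of non-compact type. By an \emph{$X$-manifold} we mean a quotient $M=\Lambda\bs X$, where $\Lambda$ is a torsion-free lattice in $\Isom(X)$. The group $\Isom(M)$ is finite. Regular covers give many examples where it is large, but it is much harder to keep it small or to prescribe it.

For real hyperbolic spaces this problem has a long history. Every finite group is the isometry group of a closed hyperbolic surface, by Greenberg \cite{Gre}, and of a closed hyperbolic $3$-manifold, by Kojima \cite{Koj}. Long and Reid \cite{LR05} found closed hyperbolic manifolds of every dimension without non-trivial orientation preserving isometries, and asked whether the whole isometry group can be trivial. Belolipetsky and Lubotzky \cite{BL} answered this by realising every finite group in every dimension, with non-arithmetic manifolds. Recently Lubotzky and Stover \cite{LS} realised every finite group as the automorphism group of a closed complex hyperbolic surface, and Belolipetsky and Cheetham-West \cite{BCW} extended the theorem of \cite{BL} to arithmetic real hyperbolic manifolds.

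In \cite[Section 5.5]{BL} Belolipetsky and Lubotzky ask what remains of their theorem for other spaces $X$. They observe that when $X$ has higher rank, Serre's conjecture on the congruence subgroup property prevents some finite groups from acting at all. This says nothing about which groups do occur, and in particular it leaves open the first case of the problem, that of the trivial group.

\begin{definition}
An $X$-manifold $M$ is \emph{asymmetric} if $\Isom(M)$ is trivial.
\end{definition}

The constructions in \cite{BL,LS,BCW} start with a lattice that maps onto a non-abelian free group. There is no such lattice when $X$ has higher rank, or is a quaternionic hyperbolic space of quaternionic dimension at least $2$, or is the octonionic hyperbolic plane, because $\Isom(X)$ then has property (T). We know of no earlier asymmetric example for these spaces.

Our main theorem settles the existence of asymmetric manifolds for every $X$, and does so in every commensurability class. To state it, let $\fg$ be the Lie algebra of $\Isom(X)$. Let $\fs_\CC$ be $\fg$ itself if $\fg$ has a complex structure, and $\fg\otimes\CC$ otherwise. This is a simple complex Lie algebra, and we call its rank $r$ the \emph{absolute rank} of $X$.

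\begin{maintheorem}
Let $X$ be an irreducible symmetric space of non-compact type and of absolute rank $r$. Every commensurability class of $X$-manifolds contains infinitely many asymmetric manifolds. More generally, it contains infinitely many manifolds $M$ with $\Isom(M)\cong G$ whenever
\begin{enumerate}[font=\normalfont]
\item $G$ is a finite abelian group, or
\item $G$ is a finite group of order less than $r$.
\end{enumerate}
\end{maintheorem}

Since $\dim X\le\dim\fs_\CC\le 4r^2$, a given finite group $G$ occurs in every commensurability class as soon as $\dim X>4|G|^2$. The theorem also has a topological consequence. If $X\neq\HH^2$ and $M$ is asymmetric, then $\Out(\pi_1(M))$ is trivial by Mostow--Prasad rigidity. A finite group acting effectively on a closed aspherical manifold with centreless fundamental group injects into $\Out(\pi_1)$, by a theorem of Borel \cite{Bor}. So every closed $X$-manifold of dimension at least $3$ is commensurable to one that has no non-trivial homeomorphism of finite order.

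In general ``commensurable to'' cannot be improved to ``finitely covered by''.

\begin{prprep}{\ref{prop:covers}}
An arithmetic commensurability class with finite congruence kernel contains a manifold none of whose finite covers is asymmetric.
\end{prprep}

Our method comes from the work of Friedl, Park, Petri, Raimbault and Ray \cite{FPPRR}, who show that most lattices have non-isomorphic subgroups of the same index. We borrow two devices from them. The first is to adjoin a chosen element to a deep term of the lower $p$-series of a $p$-adic closure of the lattice, so that the resulting subgroup remembers this element \cite[Section 4.1]{FPPRR}. The second is that an isometry which conjugates two finite index subgroups also conjugates their congruence closures \cite[Section 4.3]{FPPRR}. They use these to tell two subgroups apart, and we use them to tell a subgroup apart from its own conjugates.

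There is a new obstacle: a proper open subgroup of a pro-$p$ group is never self-normalising. We overcome it by also adjoining an element of order $3$ at one prime and an element of order $4$ at another. As these orders are coprime, no torsion survives in the lattice.

\subsection{Questions}

The following are not settled by our arguments.
\begin{enumerate}
\item Does every finite group occur for a \emph{fixed} complex hyperbolic space of large dimension? This is another part of the question in \cite[Section 5.5]{BL}. Congruence subgroups cannot suffice for it.
\item If an arithmetic commensurability class has infinite congruence kernel, does each of its manifolds have an asymmetric finite cover? With Proposition \ref{prop:covers}, this would give a geometric characterisation of the congruence subgroup property.
\end{enumerate}

\subsection{Structure of the proof}

We distinguish two cases.
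\begin{itemize}
\item If $r=1$ then $X$ is $\HH^2$ or $\HH^3$. Here free quotients are available, and we realise all finite groups in every commensurability class (Proposition \ref{prop:low}).
\item If $r\ge2$ we first construct compact open subgroups of $p$-adic groups with prescribed normalisers (Propositions \ref{prop:torsion} and \ref{prop:groups}). We then use them to cut out lattices (Proposition \ref{prop:general}). This part treats arithmetic and non-arithmetic lattices alike.
\end{itemize}
Proposition \ref{prop:covers} is proved in the last section.

\subsection{Conventions}
We fix $X$ and a commensurability class of lattices in $\Isom(X)$. From now on \emph{lattice} means a lattice in this class, and $\Com$ denotes the common commensurator of these lattices in $\Isom(X)$. We write $N(\Lambda)$ for the normaliser of $\Lambda$ in $\Isom(X)$. Manifolds are connected, need not be orientable, and are counted up to isometry.

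\section{Preliminaries}

We will use the following standard facts, for which we refer to \cite{Rag,Mar}. Lattices are finitely generated. If $\Lambda$ is a lattice then $N(\Lambda)$ is a lattice contained in $\Com$, and if $\Lambda$ is torsion-free then
\[
\Isom(\Lambda\bs X)\cong N(\Lambda)/\Lambda .
\]
By the Kazhdan--Margulis theorem covolumes are bounded away from zero. Hence the index of a given lattice in the lattices that contain it is bounded.

We say that a statement holds \emph{for all suitable primes} if there is a number field such that it holds for all but finitely many of the primes that split completely in that field. If finitely many statements each hold for all suitable primes then so does their conjunction. In particular they hold simultaneously for infinitely many primes.

\begin{lemma}\label{lem:special}
A finitely generated subring of $\CC$ admits a homomorphism to $\FF_p$ for all suitable primes $p$.
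\end{lemma}

\begin{proof}
Tensor the ring with $\QQ$ and divide by a maximal ideal. This maps the ring into $\mathcal O_{k}[1/n]$, for some number field $k$ and some $n\ge1$. Any prime that splits completely in $k$ and does not divide $n$ will do.
\end{proof}

By first adjoining their inverses, we can make sure that finitely many given non-zero elements of the ring remain non-zero in $\FF_p$.

\section{Surfaces and $3$-manifolds}

This section deals with absolute rank one.

\begin{proposition}\label{prop:low}
Let $X$ be $\HH^2$ or $\HH^3$ and let $G$ be a finite group. There are torsion-free lattices $\Lambda$ of arbitrarily large covolume with $N(\Lambda)/\Lambda\cong G$.
\end{proposition}

Let $I^0$ be $\Isom(\HH^2)=\PGL_2(\RR)$ in the first case and $\Isom^+(\HH^3)$ in the second. In both cases $I^0\le\PGL_2(\CC)=\PSL_2(\CC)$. For an element $x$ of $\PSL_2$ over any field we put $\tau(x)=(\tr x)^2$.

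The first lemma is the congruence closure argument of \cite[Section 4.3]{FPPRR}, with the derived subgroup replaced by an arbitrary normal subgroup.

\begin{lemma}\label{lem:topology}
There is a group topology on $\Com$ in which the open lattices form a basis of neighbourhoods of $1$, and in which the closure of every non-trivial normal subgroup of a lattice is a lattice.
\end{lemma}

\begin{proof}
If the class is not arithmetic then $\Com$ is a lattice, by Margulis' criterion \cite[Chapter IX]{Mar}, and we take the indiscrete topology.

Otherwise the class contains the image of the norm one group $\mathcal O^1$ of an order in a quaternion algebra. We take the images of the principal congruence subgroups of $\mathcal O^1$ as a basis at $1$. This is a group topology because $\Com$ acts on the quaternion algebra by $\QQ$-algebra automorphisms. Let $Z\neq1$ be normal in a lattice $D$. Then $Z$ is covered by finitely many cosets of an open lattice, and so is its closure. The preimage of $Z$ in $\mathcal O^1$ is infinite and is normalised by a finite index subgroup of $\mathcal O^1$. It is therefore Zariski dense in the norm one group, viewed as an almost $\QQ$-simple, simply connected $\QQ$-group. By strong approximation \cite{Nor,Wei} its closure in the finite adelic points is open. So the closure of $Z$ contains an open lattice, with finite index.
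\end{proof}

Some lattice in $I^0$ maps onto a non-abelian free group. This is classical for surfaces, and is due to Agol \cite[Theorem 9.2]{Ago} and Cooper--Long--Reid \cite[Theorem 1.3]{CLR} for $3$-manifolds. Passing to a finite index subgroup, we get a non-injective epimorphism from a lattice onto the free group $F$ of rank $3$. Extend it to a lattice in $I^0$ of least possible covolume. We obtain a lattice $D\le I^0$ and an epimorphism
\[
\psi\colon D\to F,\qquad Z:=\ker\psi\neq1,
\]
that extends to no larger lattice in $I^0$. (The group $D$ plays the role of the group of the same name in \cite[Section 3]{BL}. It may have torsion.)

Fix a representation $\sigma\colon F\to\SL_2(\CC)$ which, as a point of $\SL_2(\CC)^3$, lies on no proper subvariety defined over $\QQ$. Comparing with a Schottky representation, we see that $\tau(\sigma(w))\ne4$ for all $w\ne1$.

\begin{lemma}\label{lem:traces}
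If $g\in N(D)$ and conjugation by $g$ preserves both of the functions $\tau$ and $\tau\circ\sigma\circ\psi$ on $D$, then $g\in D$.
\end{lemma}

\begin{proof}
An orientation reversing isometry of $\HH^3$ replaces $\tau$ by its complex conjugate, and $\tau$ takes non-real values on every lattice in $\PSL_2(\CC)$. So $g\in I^0$.

The group $Z$ is the set where $\tau\circ\sigma\circ\psi$ equals $4$. Hence $g$ normalises $Z$ and induces an automorphism $\alpha$ of $F$. For each $w\in F$ we have $\tr\sigma(\alpha(w))=\pm\tr\sigma(w)$. By the choice of $\sigma$ the same identity holds for all representations $F\to\SL_2(\CC)$, and the trivial representation shows that the sign is $+$. Horowitz \cite{Hor} proved that an automorphism of a free group of finite rank at least $3$ which preserves all $\SL_2$-characters is inner. So the lattice $\langle D,g\rangle$ acts on $F$ by inner automorphisms. As $F$ has trivial centre this extends $\psi$ to $\langle D,g\rangle$, and therefore $g\in D$.
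\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Bars denote closures in the topology of Lemma \ref{lem:topology}. Let $\Omega=N(\overline D)$, and let $\Delta$ be a finite index normal subgroup of $\Omega$ contained in $D\cap\overline Z$. Put $F_1=\psi(\Delta)$, a finite index normal subgroup of $F$. Fix $\gamma\in Z$ with $\tau(\gamma)\ne4$.

\medskip
\noindent\emph{Step 1: finite quotients.} Apply Lemma \ref{lem:special} to the ring generated by the entries of $\sigma(F)$ and of the preimage of $D$ in $\SL_2(\CC)$. For infinitely many primes $p$ we get homomorphisms $\rho\colon D\to Q$ and $\theta\colon F\to Q$, where $Q=\PSL_2(\FF_p)$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\rho$ and $\theta$ are surjective;
\item $\ker\rho$ is torsion-free and contains no $N(D)$-conjugate of $\gamma$;
\item no element of $N(D)\setminus D$ preserves both $\tau\circ\rho$ and $\tau\circ\theta\circ\psi$.
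\end{enumerate}
Indeed, each condition holds as soon as finitely many given non-zero elements of the ring remain non-zero. For (b), the function $\tau-4$ takes finitely many values, all non-zero, on the conjugates of $\gamma$ and on the non-trivial torsion elements. For (c), apply Lemma \ref{lem:traces} to representatives of $N(D)/D$. For (a) we use Dickson's classification \cite[II.8.27]{Hup}, as in \cite{LR98}. A proper subgroup of $Q$ is metabelian or has exponent dividing $60$, so it satisfies the law $[[x^{60},y^{60}],[z^{60},t^{60}]]=1$. This law fails in $D$ and in the image of $\sigma(F)$ in $\PSL_2(\CC)$.

Fix such a prime $p\ge5$ with $|Q|>|G|$ and $|Q|>[F:F_1]$. Let $\theta'\colon F\to Q'=\PSL_2(\FF_q)$ be the epimorphism obtained in the same way from a much larger prime $q$. The groups $Q$ and $Q'$ are simple and not isomorphic, so the natural map
\[
F\to J:=Q\times Q'\times F/F_1
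\]
is onto. Let $B<Q'$ be a Borel subgroup and $F_2=\theta'^{-1}(B)$. This is a free group of rank $2q+3$, and we take $q$ so large that $2q+3\ge\log_2|J|+|G|$. The image of $F_2$ in $J$ is generated by the images of at most $\log_2|J|$ members of a given basis. Multiplying the other members by words in these, we get a basis with at least $|G|$ members in the kernel of $F_2\to J$. Let $\chi\colon F_2\to G$ be a homomorphism that sends those members onto $G$. Then $F_3=\ker\chi$ has the same image in $J$ as $F_2$, namely $Q\times B\times F/F_1$.

\medskip
\noindent\emph{Step 2: the lattice.} By (b), the normal subgroup $\rho(Z)$ of $Q$ is non-trivial, so it equals $Q$. Thus $(\rho,\psi)\colon D\to Q\times F$ is onto. Define
\[
\Lambda'=\{x\in D:\rho(x)=\theta\psi(x),\ \psi(x)\in F_2\},\qquad
\Lambda=\{x\in\Lambda':\psi(x)\in F_3\}.
\]
Then $\Lambda$ is normal in $\Lambda'$ with quotient $G$, and $[D:\Lambda]\ge|Q|$. A torsion element of $\Lambda$ is killed by $\psi$, hence by $\rho$, so it is trivial. It remains to prove that $N(\Lambda)\le\Lambda'$.

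\medskip
\noindent\emph{Step 3: $N(\Lambda)\le N(D)$.} We claim that $\Lambda K=D$ for every normal subgroup $K$ of $D$ with $\psi(K)\supset F_1$. Since $Q$ is simple and non-abelian, the image of $K$ in $Q\times F$ is $1\times\psi(K)$ or $Q\times\psi(K)$. So it contains $1\times F_1$. The group $\Lambda$ is the full preimage of $\{(\theta(f),f):f\in F_3\}$, and $F_3$ maps onto $Q\times F/F_1$. The claim follows.

If $K$ is an open normal subgroup of $D$, then $KZ$ is closed in $D$, so it contains $\Delta$ and $\psi(K)\supset F_1$. These subgroups form a basis at $1$ in $D$, so the claim shows that $\overline\Lambda=\overline D$. Hence $N(\Lambda)\le\Omega$, and $N(\Lambda)$ normalises $\Delta$. By the claim with $K=\Delta$ it normalises $\Lambda\Delta=D$.

\medskip
\noindent\emph{Step 4: conclusion.} Consider the epimorphism $\Psi=(\rho,\theta\psi,\theta'\psi)\colon D\to Q\times Q\times Q'$. We have $\Psi(\Lambda)=\mathrm{diag}(Q)\times B$. This subgroup is self-normalising, its normal core is trivial, and its preimage is $\Lambda'$.

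Let $D_0$ be the normal core of $\Lambda$ in $D$, so that $D_0\le\ker\Psi$. As $\Lambda\cap\ker\Psi$ is the kernel of a homomorphism $\ker\Psi\to G$, the group $\ker\Psi/D_0$ embeds in a power of $G$. It is therefore the largest normal subgroup of $D/D_0$ whose composition factors have order at most $|G|$.

Now let $g\in N(\Lambda)$. It normalises $D$ and $D_0$, hence $\ker\Psi$, and it induces an automorphism of $Q\times Q\times Q'$. If this automorphism exchanged the two copies of $Q$ then $g\gamma g^{-1}$ would lie in $\ker\rho$, contrary to (b). So it preserves each factor. Automorphisms of $Q$ come from $\PGL_2(\FF_p)$ and preserve $\tau$, so (c) gives $g\in D$. Finally $\Psi(g)$ normalises $\Psi(\Lambda)$, which means that $g\in\Lambda'$.
\end{proof}

\section{Open subgroups with small normalisers}

From here until the end of Section \ref{sec:general} we assume that $r\ge2$. Let $\Phi$ be the root system of $\fs_\CC$, with a fixed set of simple roots. Let $\fs$ be the $\ZZ$-span of a Chevalley basis, with root vectors $e_\alpha$, and write $\fs_{\mathcal R}=\fs\otimes \mathcal R$ for a ring $\mathcal R$. Let $T$ be the corresponding split maximal torus of the adjoint group.

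In this section $p$ is a prime that is large in terms of $\Phi$. We put
\[
\Theta=\Aut(\fs_{\QQ_p}),\qquad \Theta_0=\Aut(\fs_{\ZZ_p}),\qquad \Theta_n=\ker\bigl(\Theta_0\to\Aut(\fs_{\ZZ/p^n})\bigr)\quad(n\ge1),
\]
and we let $\pi\colon\Theta_0\to\Aut(\fs_{\FF_p})$ be the reduction map. Let $\Theta^+\le\Theta_0$ be the image of the $\ZZ_p$-points of the simply connected group. It contains $\Theta_1$, and $\pi(\Theta^+)$ is a non-abelian simple group. The groups $\Theta_n$, $n\geq 1$, form the lower $p$-series of the uniform pro-$p$ group $\Theta_1$. We write $\exp(y)$ for $\exp(\ad y)$. For $n\ge1$ the map $\exp\colon p^n\fs_{\ZZ_p}\to\Theta_n$ is a bijection, and it induces a group isomorphism
\begin{equation}\label{eq:exp}
p^n\fs_{\ZZ_p}/p^{2n}\fs_{\ZZ_p}\cong\Theta_n/\Theta_{2n}.
\end{equation}
We regard $T(\FF_p)$ as a subgroup of $T(\ZZ_p)\le\Theta_0$ by means of Teichm\"uller representatives.

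\begin{definition}
Let $G$ be a finite group. A \emph{$G$-marker} at $p$ is a triple $R\le U\le W$ of compact open subgroups of $\Theta$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item $U$ is normal in $W$ and $W/U\cong G$;
\item $R\le\Theta^+$, and $W\cap\Theta^+$ maps onto $W/U$;
\item $N_\Theta(B)\le W$ for every group $B$ with $R\le B\le U$.
\end{enumerate}
\end{definition}

\subsection{Subgroups that remember a filtration}

Our markers all come from the following data:
\begin{itemize}
\item a subgroup $A\le T(\FF_p)\cap\pi(\Theta^+)$, whose exponent we call $m$;
\item $A$-invariant subspaces $V_1\subset\dots\subset V_s$ of $\fs_{\FF_p}$, such that $V_1$ generates the Lie algebra $\fs_{\FF_p}$ and $V_s$ is the sum of the eigenspaces for the non-trivial characters of $A$.
\end{itemize}
The \emph{symmetry group} of the data is the group $S$ of automorphisms of $\fs_{\FF_p}$ that normalise $A$ and preserve each $V_j$.

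Write $\fs_{\ZZ_p}=E_0\oplus E$, where $E_0$ is fixed by $A$ and $E$ is the sum of the other eigenspaces. Choose a basis of $E$ that consists of eigenvectors of $A$ and reduces to a basis of $V_s$ adapted to the filtration. If each $V_j$ is spanned by root vectors, we take the root vectors as this basis. For a basis vector $v$, let $j(v)$ be the least $j$ such that $V_j$ contains the reduction of $v$, and put $y_v=p^{s+j(v)}v$. Let $P\le\Theta_1$ be the closed subgroup generated by the elements $\exp(y_v)$. It is normalised by $A$, and we set
\[
R=A\ltimes P,\qquad W=N_\Theta(R).
\]

\begin{lemma}\label{lem:local}
With this notation the following hold.
\begin{enumerate}[font=\normalfont]
\item $R$ is an open subgroup of $\Theta^+$.
\item $W\le\Theta_0$ and $\pi(W)\le S$.
\item If $R\le B\le W$ and every element of $\pi(B)$ of order dividing $m$ lies in $A$, then $N_\Theta(B)\le W$.
\end{enumerate}
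\end{lemma}

\begin{proof}
By Nakayama's lemma, a submodule of $\fs_{\ZZ_p}$ whose reduction contains $V_1$ generates $\fs_{\ZZ_p}$ as a Lie algebra. The Lie algebra of the $p$-adic analytic group $P$ contains $E$, so it is all of $\fs_{\QQ_p}$ and $P$ is open. Since $\Theta_1\le\Theta^+$, this gives (1).

For (2), let $L^-$ be the $\ZZ_p$-span of the $y_v$ and let $L^+=L^-\oplus p^{2s+1}E_0$. The module $L^+$ lies between $p^{2s+2}\fs_{\ZZ_p}$ and $p^{s+1}\fs_{\ZZ_p}$, so $\exp(L^+)$ is an open subgroup by \eqref{eq:exp}. It contains $P$. Hence the $\ZZ_p$-span $L$ of $\exp^{-1}(P)$ satisfies $L^-\subset L\subset L^+$. It follows that
\begin{equation}\label{eq:filtration}
V_j\text{ is the reduction modulo $p$ of } p^{-s-j}L\cap\fs_{\ZZ_p}\qquad(1\le j\le s),
\end{equation}
because this is true with $L^-$ or $L^+$ in place of $L$.

Let $x\in W$. It normalises $P$, which is the largest normal pro-$p$ subgroup of $R$. So $x(L)=L$. The module $p^{-s-1}L$ lies in $\fs_{\ZZ_p}$ and reduces to $V_1$, so the Lie algebra it generates over $\ZZ_p$ is $\fs_{\ZZ_p}$. Therefore $x\in\Theta_0$. Now $\pi(x)$ normalises $\pi(R)=A$, and it preserves each $V_j$ by \eqref{eq:filtration}.

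For (3) it suffices to show that $R$ is the closed subgroup $R'$ generated by $\{x\in B:x^m=1\}$. If $x$ is in this set then $\pi(x)=\pi(a)$ for some $a\in A$. Both $\langle x\rangle$ and $\langle a\rangle$ are complements to the pro-$p$ group $W\cap\Theta_1$ in $\langle a\rangle(W\cap\Theta_1)$. By the Schur--Zassenhaus theorem they are conjugate in $W$. As $R$ is normal in $W$, we get $x\in R$. So $R'\le R$.

Conversely, $R'$ is normal in $R$ and contains $A$. For each basis vector $v$ some $a\in A$ acts on $v$ by a root of unity $\lambda\neq1$ of order prime to $p$. Then $R'$ contains $a\exp(y_v)a^{-1}\exp(-y_v)=\exp((\lambda-1)y_v)$. Since $\lambda-1$ is a unit, $R'$ contains $\exp(y_v)$. Thus $R'=R$.
\end{proof}

\subsection{Markers with little torsion}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:torsion}
Let $m\in\{3,4\}$. For all suitable primes $p$ there is a marker $(R,U,W)$ at $p$ for the trivial group in which $W$ has a normal pro-$p$ subgroup with quotient $\ZZ/m$.
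\end{proposition}

We begin with a general position statement.

\begin{lemma}\label{lem:frame}
Let $V$ be a finite-dimensional complex vector space. Let $K\le\GL(V)$ be a reductive algebraic subgroup, possibly disconnected, whose Lie algebra $\mathfrak k$ does not contain $\mathfrak{sl}(V)$. Then every non-empty Zariski open set of bases of $V$ contains a basis in which the only diagonal elements of $K$ are scalars.
\end{lemma}

\begin{proof}
Choose a $K$-invariant decomposition $\mathfrak{gl}(V)=\mathfrak k\oplus\mathfrak m$. The space $\mathfrak m$ does not consist of scalars, since otherwise $\mathfrak{sl}(V)=[\mathfrak k,\mathfrak k]$. The Lie algebra generated by $\mathfrak m$ is normalised by $\mathfrak k$ and by $\mathfrak m$. So it is a non-central ideal of $\mathfrak{gl}(V)$, and it contains $\mathfrak{sl}(V)$. Hence a non-scalar element $x\in K$ acts non-trivially on $\mathfrak m$, and $\Ad(x)-1$ has smaller rank on $\mathfrak k$ than on $\mathfrak{gl}(V)$. In other words, the $K$-conjugacy class of $x$ has smaller dimension than its $\GL(V)$-conjugacy class.

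Fix a basis, and let $t$ be a non-scalar diagonal matrix of finite order. The algebraic group $K$ has finitely many conjugacy classes of elements of that order. By the previous paragraph, the set $\{g\in\GL(V):gtg^{-1}\in K\}$ lies in a proper subvariety of $\GL(V)$. There are only countably many $t$, so every non-empty Zariski open subset of $\GL(V)$ contains an element $g$ outside all these subvarieties. Translate the basis by $g$. The elements of $K$ that are diagonal in the new basis form a diagonalisable algebraic group whose elements of finite order are scalar. Elements of finite order are Zariski dense in such a group, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torsion}]
We first construct the data over $\CC$. Let $\zeta$ be a primitive $m$-th root of unity. Let $a\in T(\CC)$ multiply each $e_\alpha$ by $\zeta^{\hgt(\alpha)}$, where $\hgt$ denotes the height, and let $A=\langle a\rangle\cong\ZZ/m$. For $j\in\ZZ/m$ let $\fs(j)$ be the $\zeta^j$-eigenspace of $a$. Since $m\ge3$, the spaces $\fs(1)$ and $\fs(-1)$ are distinct. They are dual under the Killing form, and together they generate $\fs_\CC$.

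The centraliser $K$ of $a$ in $\Aut(\fs_\CC)$ is reductive with Lie algebra $\fs(0)$, and by the above it acts faithfully on $\fs(1)$. Let $\alpha\ne\alpha'$ be simple roots. The endomorphism of $\fs(1)$ that sends $e_\alpha$ to $e_{\alpha'}$ and kills the other root vectors has $T$-weight $\alpha'-\alpha$. This is not a weight of $\fs_\CC$, so $\fs(0)$ does not contain $\mathfrak{sl}(\fs(1))$. Thus Lemma \ref{lem:frame} applies to $K\le\GL(\fs(1))$.

Given a basis $u_1,\dots,u_d$ of $\fs(1)$, let $u_1^*,\dots,u_d^*$ be the dual basis of $\fs(-1)$. The condition that $u_1$ and $u_1^*$ generate $\fs_\CC$ is Zariski open. To see that it can be met, take $u=\sum e_\alpha$ and $u'=\sum c_\alpha e_{-\alpha}$, with sums over the simple roots and generic $c_\alpha$. The simple roots take distinct values on $[u,u']$. So the Lie algebra generated by $u$ and $u'$ contains $e_{\pm\alpha}$ for all simple $\alpha$. Moreover $u$ and $u'$ are not orthogonal, so up to scaling they are $u_1$ and $u_1^*$ for some basis.

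We may therefore fix a basis such that $u_1$ and $u_1^*$ generate $\fs_\CC$ and the diagonal elements of $K$ are scalar on $\fs(1)$. Note that $d\ge r\ge2$. Let $\beta$ be a root of height $2$. Put $V_1=\langle u_1,u_1^*\rangle$, and define $V_2,V_3,\dots$ by adding one at a time the vectors
\[
u_2,\dots,u_d,\ u_2^*,\dots,u_d^*.
\]
If $m=3$ the filtration ends here. If $m=4$ we next add $e_\beta+e_{-\beta}\in\fs(2)$, and finally all of $\fs(2)$.

We claim that the symmetry group of these data is $A$. Let $x$ belong to it. On the line $V_2/V_1$ both $a$ and $xax^{-1}\in A$ act by $\zeta$, so they are equal and $x\in K$. Then $x$ preserves the spaces $V_j\cap\fs(\pm1)$. So it is upper triangular both in the basis $(u_i)$ and in the dual basis, which means that it is diagonal in $(u_i)$. Hence it acts by a scalar $\lambda$ on $\fs(1)$ and by $\lambda^{-1}$ on $\fs(-1)$. It follows that $x$ multiplies each $e_\alpha$ by $\lambda^{\hgt(\alpha)}$. If $m=3$ then $e_{-\beta}\in\fs(1)$, so $\lambda^{-2}=\lambda$. If $m=4$ then $x$ preserves the line through $e_\beta+e_{-\beta}$, so $\lambda^2=\lambda^{-2}$. In both cases $\lambda^m=1$, and $x\in A$ as claimed.

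We now reduce modulo $p$. The symmetry group is defined by polynomial equations. By the Nullstellensatz, the fact that their only solutions are the elements of $A$ is expressed by finitely many polynomial identities. The facts that the $u_i$ and the $u_i^*$ form bases, and that $V_1$ generates, are expressed by the non-vanishing of determinants. The data, the coefficients of these identities and the inverses of these determinants lie in a finitely generated subring of $\CC$. So by Lemma \ref{lem:special}, for all suitable primes $p$ we get data over $\FF_p$ with $S=A\cong\ZZ/m$.

We may also assume that $p\equiv1\pmod{24}$. The sum of the positive coroots, evaluated at a square root of $\zeta$ in $\FF_p$, then gives a lift of $a$ to the simply connected group. So $A\le\pi(\Theta^+)$. Lemma \ref{lem:local} now shows that $\pi(W)=A$ and that $(R,W,W)$ is a marker.
\end{proof}

\subsection{Markers for non-trivial groups}

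A subgroup $G\le\sym_n$ is \emph{$2$-closed} if it contains every permutation that preserves each $G$-orbit of ordered pairs of distinct points. The group $\sym_n$ is $2$-closed. So is every finite group acting on itself by left translations: this is the familiar statement about coloured Cayley graphs that underlies Frucht's theorem \cite{Fru}. We will encode such a colouring in the depths of root subgroups.

\begin{proposition}\label{prop:groups}
Let $G$ be a $2$-closed subgroup of $\sym_n$ with $1\le n<r$, or a finite cyclic group. Then there is a $G$-marker at $p$ for all suitable primes $p$.
\end{proposition}

\begin{proof}
Suppose first that $G\le\sym_n$ is $2$-closed. As $n-1\le r-2$, the list of Dynkin diagrams shows that there is a set $J$ of $n-1$ simple roots which is empty, or else forms a path of type $\mathrm A_{n-1}$ with one end adjacent to a simple root outside $J$. Define the \emph{level} of a root as the sum of its coefficients on the simple roots outside $J$. The roots of level $0$ form a system $\{\epsilon_i-\epsilon_j: i\neq j\}$ of type $\mathrm A_{n-1}$, with Weyl group $\sym_n$. We colour the roots with colours $1,\dots,s$ as follows, using different colours in the three cases.
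\begin{itemize}
\item Roots whose level is neither $0$ nor $1$ get colour $1$.
\item A root of level $1$ involves exactly one simple root outside $J$, and is coloured according to that simple root.
\item A root $\epsilon_i-\epsilon_j$ of level $0$ is coloured according to the $G$-orbit of $(i,j)$.
\end{itemize}

We claim that the group of automorphisms of $\Phi$ that preserve each colour is $G$. It clearly contains $G$. Let $w$ be such an automorphism. It preserves the levels of the simple roots, hence of all roots by linearity. After multiplication by an element of $\sym_n$ it therefore preserves the positive roots, and becomes a diagram automorphism $\delta$. The colours at level $1$ show that $\delta$ fixes each simple root outside $J$. Since the diagram is a tree, such a root has at most one neighbour in $J$. So if $J$ is not empty then $\delta$ fixes one end of it. Thus $\delta$ is trivial and $w\in\sym_n$. The colours at level $0$ now show that $w\in G$.

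Let $V_j$ be the span of the root vectors of colour at most $j$. The highest level is at least $2$, because at least two simple roots lie outside $J$. So $V_1$ contains the sum $\mathfrak n^-$ of the root spaces of negative level, and the sum $\fs^{\mathrm{top}}$ of those of highest level. The latter is stable under the parabolic subalgebra complementary to $\mathfrak n^-$. By the Poincar\'e--Birkhoff--Witt theorem and simplicity, it generates $\fs_\QQ$ as an $\mathfrak n^-$-module. Hence $V_1$ generates the Lie algebra over $\QQ$, and so also over $\FF_p$ for large $p$.

Fix a prime $m>\max(12,r+1)$, let $p\equiv1\pmod m$, and let $A$ be the $m$-torsion subgroup of $T(\FF_p)$. It lies in $\pi(\Theta^+)$ because $m$ is prime to the order of the centre of the simply connected group. Roots have coefficients of absolute value at most $6$, so they restrict to distinct non-trivial characters of $A$. Thus an automorphism of $\fs_{\FF_p}$ that normalises $A$ preserves the Cartan subalgebra and permutes the root spaces. It induces an automorphism of $\Phi$, and it lies in $T(\FF_p)$ if that automorphism is trivial (see \cite{Ste}). By the claim, the symmetry group $S$ contains $T(\FF_p)$ as a normal subgroup with quotient $G$.

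Let $R$ and $W$ be as in Lemma \ref{lem:local} and put $U=W\cap\pi^{-1}(T(\FF_p))$. Each element of $G$ has a representative in $\Theta^+$ that normalises $T$ and permutes the root vectors up to sign. This representative normalises $A$ and $P$, so it lies in $W$. This proves (M1) and (M2), and (M3) follows from Lemma \ref{lem:local}(3).

Finally let $G=\ZZ/c$. Apply the construction above with $n=1$, with $m>c$ and with $p\equiv1\pmod{cm}$. Then $S=T(\FF_p)$, and $W$ contains $T(\ZZ_p)$. Choose simple roots $\alpha,\beta$ with $\langle\alpha,\beta^\vee\rangle=-1$, and let $U$ be the kernel of the composition
\[
W\xrightarrow{\ \pi\ }T(\FF_p)\xrightarrow{\ \alpha\ }\FF_p^\times\twoheadrightarrow\ZZ/c .
\]
This map is onto when restricted to $\beta^\vee(\ZZ_p^\times)\le W\cap\Theta^+$. Its kernel contains $R$, as $m$ is prime to $c$. Again (M3) follows from Lemma \ref{lem:local}(3).
\end{proof}

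\section{The general case}\label{sec:general}

We can now prove the following strengthening of the Main Theorem in absolute rank at least $2$.

\begin{proposition}\label{prop:general}
Assume that $r\ge2$. Let $G$ be a direct product of finitely many groups, each of which is finite cyclic or a $2$-closed permutation group of degree less than $r$. Then there are infinitely many conjugacy classes of torsion-free lattices $\Lambda$ with $N(\Lambda)/\Lambda\cong G$.
\end{proposition}

The group $\Isom(X)=\Aut(\fg)$ acts faithfully on $\fs_\CC$ by linear or antilinear automorphisms, and the latter occur only when $\fg$ is complex. Let $\Com^0\le\Com$ be the subgroup of elements that act linearly. We first embed $\Com^0$ in the groups $\Theta$ of the previous section. A subscript $v$ on $\Theta$ or $\Theta^+$ refers to the prime below a place $v$.

\begin{lemma}\label{lem:model}
There are a number field $k\subset\CC$, a $k$-form $\fh$ of $\fs_\CC$ and a lattice $\Gamma\le\Com^0$ with the following properties.
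\begin{enumerate}[font=\normalfont]
\item $\Com$ preserves $\fh$. If $\Com\ne\Com^0$ then complex conjugation restricts to a non-trivial automorphism of $k$.
\item For all suitable primes $p$ and all places $v$ of $k$ above $p$ we have $k_v=\QQ_p$, and there are isomorphisms $\fh\otimes_kk_v\cong\fs_{\QQ_p}$. These give embeddings $\iota_v\colon\Com^0\to\Theta_v$ such that, for every finite set of these places, the closure of $\Gamma$ in $\prod_v\Theta_v$ is $\prod_v\Theta_v^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a lattice in the identity component of $\Isom(X)$. By the Borel density theorem it is Zariski dense in the adjoint group of $\fs_\CC$. Let $k$ be the field generated by its traces on $\fs_\CC$. Vinberg \cite{Vin} proved that $k$ does not change on passing to a finite index subgroup, and that $\Gamma$ preserves a $k$-form $\fh$ of $\fs_\CC$. Since $r\ge2$ the lattice is locally rigid, so $k$ is a number field (see \cite[Chapters VI and VII]{Rag}, and \cite{GR,Mar} for non-uniform lattices).

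Let $g\in\Com$. If $g$ is antilinear then the traces of $g\Gamma g^{-1}$ generate $\bar k$, so $\bar k=k$. In this case $k\not\subset\RR$, since otherwise $\Gamma$ would preserve the proper real subspace $\RR\fh$ of $\fg$. In all cases $g\fh$ and $\fh$ are $k$-forms invariant under $\Gamma\cap g\Gamma g^{-1}$. This group acts absolutely irreducibly, so it spans $\mathrm{End}_k(\fh)$, and therefore $g\fh=\lambda\fh$ for some $\lambda\in\CC^\times$. Both spaces are closed under the bracket, so $\lambda\in k$. This proves (1).

Let $\mathbf H$ be the simply connected $k$-group with Lie algebra $\fh$. The cokernel of the map from $\mathbf H(k)$ to the $k$-points of the adjoint group is abelian of finite exponent. After passing to a finite index subgroup, we may thus assume that $\Gamma$ is the image of a finitely generated Zariski dense subgroup of $\mathbf H(k)$ whose adjoint traces generate $k$. The strong approximation theorem \cite{Wei,Pin} says that such a subgroup is dense in $\prod_v\mathbf H(\mathcal O_v)$, where $v$ runs over all but finitely many finite places. Now fix an isomorphism $\fh\otimes_kk'\cong\fs_{k'}$ over a finite extension $k'$ of $k$. It identifies the integral models at almost all places. So (2) holds for all but finitely many of the primes that split completely in $k'$.
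\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Write $G=G_3\times\dots\times G_t$ with factors as in Proposition \ref{prop:groups}, and let $G_1$ and $G_2$ be trivial. Choose distinct primes $p_1,\dots,p_t>3$ as in Lemma \ref{lem:model}, with a $G_i$-marker $(R_i,U_i,W_i)$ at $p_i$. For $i=1$ and $i=2$ we take the markers of Proposition \ref{prop:torsion}, with $m=3$ and $m=4$ respectively. Choose a place $v_i$ above each $p_i$, write $\iota_i=\iota_{v_i}$, and define
\[
\mathcal D=\{g\in\Com^0:\iota_i(g)\in W_i\text{ for all }i\}.
\]
If an element of $\mathcal D$ had prime order, this order would lie in both $\{3,p_1\}$ and $\{2,p_2\}$. So $\mathcal D$ is torsion-free.

The group $\mathcal D$ need not be discrete, but it contains the lattice $\Gamma\cap\mathcal D$. By the Kazhdan--Margulis theorem we may choose a lattice $\Lambda'$ that is maximal subject to
\[
\Gamma\cap\mathcal D\le\Lambda'\le\mathcal D.
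\]
Let $\Lambda$ be the kernel of the map $\Lambda'\to\prod_iW_i/U_i\cong G$. By Lemma \ref{lem:model}(2) the group $\Gamma\cap\mathcal D$ is dense in $\prod_i(W_i\cap\Theta^+_{v_i})$. With (M2) this has two consequences. The first is that $\Lambda'/\Lambda\cong G$. The second is that the closure $B_i$ of $\iota_i(\Lambda)$ satisfies $R_i\le B_i\le U_i$.

We show that $N(\Lambda)\le\mathcal D$. Let $g\in N(\Lambda)$, and suppose first that $g$ is antilinear. Complex conjugation moves $v_1$ to a different place $v_1'$ above $p_1$, because $k_{v_1}=\QQ_{p_1}$. The semilinear automorphism $g$ of $\fh$ then induces an isomorphism between the closures of $\Lambda$ at $v_1$ and at $v_1'$. The former lies in $W_1$, so it is prosolvable. The latter contains $\Theta^+_{v_1'}$ by Lemma \ref{lem:model}(2), since we imposed no condition at $v_1'$. So it is not prosolvable, a contradiction. Hence $g\in\Com^0$. Now $\iota_i(g)$ normalises $B_i$, and (M3) gives $\iota_i(g)\in W_i$ for all $i$.

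Thus $N(\Lambda)$ is a lattice with $\Lambda'\le N(\Lambda)\le\mathcal D$. By maximality $N(\Lambda)=\Lambda'$, and so $N(\Lambda)/\Lambda\cong G$.

It remains to see that we obtain infinitely many conjugacy classes. Given a lattice in $\Com^0$, consider the set of primes $p$ as in Lemma \ref{lem:model}(2) such that its closure at some place above $p$ is prosolvable. This set does not change under conjugation by $\Com$, and any isometry that conjugates one of our lattices to another lies in $\Com$. The set is finite, because the closures contain subgroups of bounded index in $\Theta_v^+$, and these map onto the simple group $\pi(\Theta_v^+)$ when $p$ is large. For the lattice $\Lambda$ constructed above it contains $p_1$, which can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $r=1$ we apply Proposition \ref{prop:low}. If $r\ge2$ we apply Proposition \ref{prop:general}, since a finite abelian group is a product of cyclic groups and any finite group $G$ is $2$-closed of degree $|G|$.
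\end{proof}

\section{Manifolds without asymmetric covers}

In the proof of Proposition \ref{prop:general} we had to pass from $\Gamma\cap\mathcal D$ to a larger lattice. We end by showing that some such step is necessary. Recall that an arithmetic class comes from a simply connected group $\mathbf H$ over a number field $k$. Its \emph{congruence kernel} is the kernel of the map from the profinite completion of $\mathbf H(\mathcal O_k)$ to the finite adelic points of $\mathbf H$. For instance, it is trivial for $\SL_n(\ZZ)$ when $n\ge3$ \cite{BLS}.

\begin{proposition}\label{prop:covers}
An arithmetic commensurability class with finite congruence kernel contains a manifold none of whose finite covers is asymmetric.
\end{proposition}

\begin{proof}
A small enough open subgroup of the profinite completion of $\mathbf H(\mathcal O_k)$ meets the congruence kernel trivially. By strong approximation it is isomorphic to an open subgroup of $\prod_v\mathbf H(\mathcal O_v)$. Shrinking it further, we find a torsion-free lattice $\Gamma$ whose profinite completion is a direct product $P\times H$, with $P$ an infinite pro-$p$ group. Let $P'<P$ be a proper open subgroup, and let $\Gamma'=\Gamma\cap(P'\times H)$.

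Let $\Lambda\le\Gamma'$ have finite index and let $U$ be its closure in $P\times H$. Then $U\cap P$ is a proper open subgroup of $P$, so $N_P(U\cap P)/(U\cap P)$ is a non-trivial finite $p$-group. The group $U$ acts on it by conjugation, through its projection to the pro-$p$ group $P$. So $U$ fixes a non-trivial class, represented by $z\in P$ say. Then $z\notin U$ and $[z,U]\le U\cap P$. Hence
\[
N_\Gamma(\Lambda)/\Lambda\cong N_{P\times H}(U)/U
\]
is non-trivial, and the cover $\Lambda\bs X$ of $\Gamma'\bs X$ is not asymmetric.
\end{proof}

\end{document}
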